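\documentclass[preprint]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\begin{frontmatter}
\title{Strong $4\Delta$-edge-coloring of $(3,\Delta)$-bipartite graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An edge-coloring is strong if its color classes are induced matchings. Bensmail, Lagoutte and Valicov showed that $4\Delta$ colors suffice for a bipartite graph with degrees at most~$3$ in one part and at most~$\Delta$ in the other. We give a self-contained proof of their theorem which consists of one greedy rule and one counting argument. When $3$ is replaced by any $d\geq 2$, the same proof gives $(2d-2)\Delta$ colors; the case $d=2$ is a theorem of Nakprasit.
\end{abstract}
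\end{frontmatter}

\section{Introduction}

All graphs are finite and simple. Two distinct edges of a graph $G$ \emph{see} each other if they share an endpoint or are joined by an edge of $G$. A \emph{strong edge-coloring}, a notion due to Fouquet and Jolivet~\cite{FJ83}, gives different colors to any two edges that see each other. The \emph{strong chromatic index} $\chi'_s(G)$ is the smallest number of colors for which this is possible.

A bipartite graph with parts $A$ and $B$ is \emph{$(d_A,d_B)$-bipartite} if its degrees are at most $d_A$ in $A$ and at most $d_B$ in $B$. The central question on these graphs is the following, whose case $d_A=d_B$ goes back to Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST90}.

\begin{conjecture}[Brualdi and Quinn Massey~\cite{BQM93}]\label{conj:BQM}
If $G$ is $(d_A,d_B)$-bipartite, then $\chi'_s(G)\leq d_Ad_B$.
\end{conjecture}

Steger and Yu~\cite{SY93} settled the case $d_A=d_B=3$, and Nakprasit~\cite{N08} the case $d_A=2$. The purpose of this note is to give a short proof of the result that came next.

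\begin{theorem}[Bensmail, Lagoutte and Valicov~\cite{BLV16}]\label{thm:main}
If $G$ is $(3,\Delta)$-bipartite, then $\chi'_s(G)\leq 4\Delta$.
\end{theorem}

The proof in~\cite{BLV16} follows a scheme of Steger and Yu: the edges are split into $\Delta$ \emph{columns}, each having at most one edge at every vertex of $B$, and the columns are colored with disjoint palettes. The splitting is chosen extremal for two parameters, and the vertices of $A$ are sorted into three types. The edges are then colored in four steps, the last of which needs a structural study of alternating paths and cycles. By adding a third extremal condition and refining that study, Huang, Yu and Zhou~\cite{HYZ17} reached the sharp bound $3\Delta$. Recently, Luo, Yu and Zhou~\cite{LYZ26} proved Conjecture~\ref{conj:BQM} asymptotically, using columns defined by linear orders of one part together with the Local Lemma. Their result implies Theorem~\ref{thm:main} for large $\Delta$.

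We borrow the columns from~\cite{SY93} and, as in~\cite{BLV16}, we favor putting all the edges at a vertex of $A$ in a single column. We also use the classical greedy coloring of degenerate graphs~\cite{SW68}. The new point is that, if the columns are filled greedily, a count shows that the conflicts within a column form a $3$-degenerate graph. No extremal choice, switching, vertex types or analysis of cycles is then needed, and no earlier result is invoked.

\section{Proof of Theorem~\ref{thm:main}}\label{section:main}

Let $G$ be $(3,\Delta)$-bipartite with parts $A$ and $B$. We write every edge as $ab$ with $a\in A$ and $b\in B$, and denote by $N(a)$ the set of neighbors of $a$. Thus two distinct edges $ab$ and $a'b'$ see each other if and only if $b'\in N(a)$ or $b\in N(a')$. This relation always refers to the whole graph $G$.

\subsection*{\textbf{Step 1:} place the edges in $\Delta$ columns.}

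Start with $\Delta$ empty columns, and call a column \emph{free} at $b\in B$ as long as it contains no edge incident to $b$. Treat the vertices $a\in A$ one at a time, in any order, by the following rule.

\begin{quote}
\emph{If some column is free at every neighbor of $a$, put all the edges incident to $a$ in one such column. Otherwise, put each edge $ab$ in any column that is free at $b$.}
\end{quote}

\noindent The rule can always be applied, since at most $\Delta-1$ edges incident to $b$ are placed before $ab$. In the end, every column has at most one edge at each vertex of $B$.

\subsection*{\textbf{Step 2:} color each column with four colors.}

\begin{lemma}\label{lemma:degenerate}
Every non-empty subset $F$ of a column $C$ contains an edge that sees at most three edges of $F$.
\end{lemma}

\begin{proof}
For distinct $ab,a'b'\in F$, draw an arc from $ab$ to $a'b'$ if $b'\in N(a)$. Two edges of $F$ see each other exactly when there is an arc between them. The edges of $F$ have distinct endpoints in $B$, so at most $|N(a)\setminus\{b\}|\leq 2$ arcs leave $ab$.

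Suppose that every edge of $F$ sees at least four edges of $F$. Then at least $2|F|$ unordered pairs are joined by an arc, while there are at most $2|F|$ arcs. Consequently,
\begin{itemize}
\item[(i)] exactly two arcs leave each edge of $F$, and
\item[(ii)] no pair is joined by arcs in both directions.
\end{itemize}

Choose $ab\in F$ with $a$ treated as early as possible in Step~1. By~(i), $a$ has three neighbors $b,b',b''$, and each of them is incident to an edge of $F$, which is its only edge in $C$. By the choice of $a$, none of these three edges was placed before the turn of $a$. So $C$ was free at $b$, $b'$ and $b''$ when that turn began, and the rule put $ab$, $ab'$ and $ab''$ in a single column. This column is $C$, because $ab\in C$. Hence $ab'$ is the only edge of $C$ at $b'$, and so $ab'\in F$. But then $ab$ and $ab'$ are joined by arcs in both directions, contradicting~(ii).
\end{proof}

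By induction on $|F|$, every subset $F$ of a column can be colored with four colors so that edges seeing each other get different colors: set aside the edge given by Lemma~\ref{lemma:degenerate}, color the rest of $F$, and give that edge a color missing from the at most three edges of $F$ that it sees. Coloring each of the $\Delta$ columns in this way, with four colors of its own, yields a strong edge-coloring of $G$ with at most $4\Delta$ colors. This proves Theorem~\ref{thm:main}. \qed

\section{Conclusion and further remarks}

We close with three remarks, on the three topics discussed at the end of~\cite{BLV16}. None of them is needed for Theorem~\ref{thm:main}.

\subsection*{The fourth color}

Our argument does not recover the bound $3\Delta$ of~\cite{HYZ17}, because Step~1 may produce a column that needs four colors. For an example with $\Delta=4$, let $B=\{b_1,b_2,b_3,c\}$, with indices taken modulo~$3$ in $\{1,2,3\}$. First treat seven vertices of $A$ of degree~$1$, so that the columns left free are $i$ and $4$ at $b_i$, and $1,2,3$ at $c$. Then treat $a_1,a_2,a_3$, where $N(a_i)=\{b_i,b_{i+1},c\}$. No column is free at all the neighbors of $a_i$, so we may put $a_ib_i$ in column~$4$ and the other two edges at $a_i$ in column $i+1$. The four edges of column~$4$ then pairwise see each other.

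\subsection*{Larger degrees in $A$}

Both~\cite{BLV16} and~\cite{HYZ17} report obstacles to extending their arguments beyond degree~$3$. The proof above extends directly.

\begin{theorem}\label{thm:general}
If $d\geq 2$ and $G$ is $(d,\Delta)$-bipartite, then $\chi'_s(G)\leq (2d-2)\Delta$.
\end{theorem}

\begin{proof}
Perform Step~1, and draw the same arcs on a non-empty subset $F$ of a column $C$. At most $d-1$ arcs leave each edge. Suppose that every edge of $F$ sees at least $2d-2$ edges of $F$. Then at least $(d-1)|F|$ pairs are joined, so exactly $d-1$ arcs leave each edge and~(ii) holds. Choose $ab\in F$ with $a$ treated as early as possible. Then $a$ has $d$ neighbors, each incident to an edge of $F$, so $C$ was free at all of them when the turn of $a$ began. As before, the $d\geq 2$ edges at $a$ all lie in $C$, hence in $F$, contradicting~(ii). Thus some edge of $F$ sees at most $2d-3$ edges of $F$, and by induction $2d-2$ colors suffice for each column.
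\end{proof}

For $d=2$, this is Nakprasit's theorem~\cite{N08}. For $d=4$ it gives $6\Delta$, to be compared with the greedy bound $7\Delta-3$ noted in~\cite{HYZ17}.

\subsection*{Running time}

The proof of Theorem~\ref{thm:main} is an algorithm that never revises a choice. Keep a table recording the edge, if any, of each column at each vertex of $B$. Step~1 then takes time $O(\Delta)$ per vertex. Step~2 colors a graph with $|E(G)|$ vertices and at most $2|E(G)|$ edges in a degeneracy order, which takes linear time~\cite{MB83}. The whole coloring is thus found in time $O(\Delta\,|V(G)|)$.

\end{document}
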